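\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\LI}{I_{\rm L}}
\newcommand{\UI}{I_{\rm U}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\proof}{\noindent{\bf Proof.}\ }
\newcommand{\proofof}[1]{\noindent{\bf Proof of #1.}\ }
\newcommand{\bull}{\ \vrule height .9ex width .8ex depth -.1ex\medskip}
\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}{2mm}{-2mm}{\bf\normalsize}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
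\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A classification of Schur rings\\ over a product of Galois rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All Schur rings over a product of Galois rings of coprime characteristics (more
generally, of finite chain rings) are described in terms of multiplicative
characters. It is deduced that any pure Schur ring over such a product of Galois
rings is the tensor product of Schur rings of rank~$2$ and a Schur ring which is
either cyclotomic or belongs to an explicit family. This family is non-empty exactly
when the $2$-component is $\GR(8,d)$ with $d\ge 2$. Previously, the pure Schur rings
were classified in odd characteristic only. Moreover, it is shown that the
Leung--Man theorem remains true for all non-dense and all schurian Schur rings over
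these products.
\end{abstract}

\section{Introduction}

The Schur rings (S-rings) over a finite cyclic group were classified by K.~H.~Leung
and S.~H.~Man \cite{LM96,LM98}. All of them are obtained from cyclotomic S-rings and
S-rings of rank~$2$ by taking tensor products and generalized wreath products (the
terminology is recalled in Section~\ref{s:prelim}). A basic tool here is Schur's
theorem on multipliers, by which these S-rings are invariant under the units of the
ring of residues. This led S.~Evdokimov and I.~Ponomarenko \cite{EP05} to study the
{\it S-rings over a finite commutative ring} $R$, that is, the $R^\times$-invariant
S-rings over its additive group. They set the goal of describing all of them when
$R$ is a {\it CG-ring}, that is, a product of Galois rings of pairwise coprime
characteristics.\medskip

For a Galois ring of odd characteristic this goal was reached in \cite{EP10}. For
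general CG-rings the strongest results known to us are those of \cite{EP14}. The
main one, \cite[Theorem~1.3]{EP14}, decomposes each pure S-ring over a CG-ring of
odd characteristic into a tensor product whose factors are a pure cyclotomic ring
and S-rings of rank~$2$ over non-fields. The same paper announces that there are
counterexamples in even characteristic. It also constructs non-pure S-rings which
the two operations do not produce \cite[Theorem~1.1]{EP14}. Thus two cases were left
open: the even one and the non-pure one. In the present paper we treat both.\medskip

We begin with the pure S-rings. Let $R=R_2\times R'$ be a CG-ring with
$R_2=\GR(8,d)$. The map
$$
\rho:2R\to\ov R=\GF(2^d)\times R',\qquad (2x,y)\mapsto(x+2R_2,\,y),
$$
identifies $2R/4R_2$ with the ring $\ov R$. Suppose we are given
\begin{enumerate}
\item[(E1)] a pure group $K\le R^\times$ such that $K\cap(1+2R_2)$ has index $2$ in
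$1+2R_2$,
\item[(E2)] a dense S-ring $\B$ over $\ov R$ whose basic sets inside $R'$ are the
$K$-orbits in~$R'$.
\end{enumerate}
In the partition of $R$ into $K$-orbits, replace the orbits lying in $2R\setminus 4R$
by the $\rho$-preimages of the basic sets of $\B$ lying outside $R'$. The new
partition always defines an S-ring $\E(K,\B)$ over $R$ (Lemma~\ref{l:exc}). We call
it {\it exceptional} if it differs from the cyclotomic ring $\cyc(K,R)$.

\begin{theorem}\label{t:pure}
An S-ring over a CG-ring is pure if and only if it is the tensor product of S-rings
of rank~$2$ over non-fields and one S-ring that is either pure cyclotomic or
exceptional. Exceptional S-rings over a CG-ring $R$ exist if and only if
$R_2\cong\GR(8,d)$ with $d\ge 2$.
\end{theorem}

So the conclusion of \cite[Theorem~1.3]{EP14} holds over $R$ precisely when $R_2$ is
not one of these rings. For instance, it holds whenever $16$ divides the
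characteristic.\medskip

Theorem~\ref{t:pure} will be derived from a description of all S-rings, pure or not,
which is valid for a wider class of rings. We say that $R$ is a {\it CC-ring} if each
of its primary components $R_p$ is a chain ring, that is, a local ring with principal
radical. Let $n=(n_p)$ be the vector of the lengths of the components. The ideals of
$R$ are indexed by the integer vectors $0\le k\le n$: the $p$-component of the ideal
$I_k$ has length $k_p$. The {\it conductor} $f(\psi)$ of a character $\psi$ of
$R^\times$ is the least vector $f$ such that $\psi$ factors through
$(R/I_{n-f})^\times$. Put $\sigma(\psi)=\{p:\ f_p(\psi)\ne0\}$, and let $e_p$ be the
$p$th unit vector.

A {\it character system} on $R$ consists of a sublattice $\Lambda$ of $[0,n]$
containing $0$ and $n$, and of groups $\Gamma_k$, $k\in\Lambda$, of characters of
conductor at most $k$. They must satisfy the following conditions, where
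$\Gamma_k=\emptyset$ for $k\notin\Lambda$:
\begin{enumerate}
\item[(C1)] if $\psi\in\Gamma_k$ and $l=k-f(\psi)$, then $l\in\Lambda$, and
$k-e_p,\ l+e_p\in\Lambda$ for all $p\in\sigma(\psi)$,
\item[(C2)] if $\psi\in\Gamma_k$, the vector $k'$ agrees with $k$ on $\sigma(\psi)$,
and both $k'$ and $k'-f(\psi)$ are in $\Lambda$, then $\psi\in\Gamma_{k'}$,
\item[(C3)] for each $l\in\Lambda$ the set
$\Gamma^l=\{\psi:\ \psi\in\Gamma_{l+f(\psi)}\}$ is a group.
\end{enumerate}
A character $\psi$ can be regarded as a primitive Dirichlet character of the section
$I_k/I_{k-f(\psi)}$. This gives a function $b(\psi,k)$ on $R$, which we call a
{\it monomial} (see Section~\ref{s:mon}).

\begin{theorem}\label{t:main}
The S-rings over a CC-ring are in one-to-one correspondence with the character
systems on it. The S-ring corresponding to $(\Lambda,\Gamma)$ is spanned by the
monomials $b(\psi,k)$ with $k\in\Lambda$ and $\psi\in\Gamma_k$.
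\end{theorem}

The basic sets are read off from the system in Corollary~\ref{c:sets}. For CG-rings
this gives the complete description aimed at in \cite{EP05}. It is a parametrization
rather than a construction by the two operations; as said above, the latter does not
exist in general. Some assumption on the ring is needed: already for $R=\GF(2)^m$ the
problem would include all S-rings over elementary abelian $2$-groups.\medskip

The next two theorems show how much of the Leung--Man theorem survives. For cyclic
groups the first one is \cite[Theorem~5.3]{EP02}. For CG-rings it was obtained in
\cite[Theorem~7.1]{EP14} under the extra assumption that some maximal ideal is not a
union of basic sets.

\begin{theorem}\label{t:nondense}
Any non-dense S-ring over a CG-ring is a non-trivial generalized wreath product or
has a tensor factor of rank~$2$ over a non-field.
\end{theorem}

\begin{theorem}\label{t:schur}
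Any schurian S-ring over a CG-ring is a non-trivial generalized wreath product, or
has a tensor factor of rank~$2$ over a non-field, or is pure cyclotomic.
\end{theorem}

Sections of a schurian S-ring are schurian. Therefore every S-ring over a CG-ring
that comes from a permutation group is built from cyclotomic rings and S-rings of
rank~$2$ by the two operations. It also follows that no S-ring as in
\cite[Theorem~1.1]{EP14} is schurian, which was conjectured there, and that no
exceptional S-ring is schurian.\medskip

Our approach is to decompose an S-ring into eigenspaces of the group $R^\times$. The
Fourier transform permutes the monomials up to scalars, and the main step is to prove
that every S-ring is spanned by monomials (Theorem~\ref{t:mon}). After that, closure
under the two multiplications becomes a condition on conductors.

Several ingredients come from earlier work. For cyclic groups, the description of
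S-rings by a lattice of subgroups together with groups of multipliers goes back to
R.~P\"oschel \cite{P74} and M.~Muzychuk \cite{M93,M94}. Lemma~\ref{l:split} adapts an
argument of \cite[Section~6]{EP14}, which rests on the Schur--Wielandt method of $p$th
powers \cite{W64}. Lemma~\ref{l:fourier} is the classical fact on the vanishing of
Gauss sums. The systematic use of duality is taken from \cite{EP05,EP10,EP14}. The
proofs below do not depend on the structure theorems of these papers.\medskip

For finite rings and S-rings we refer to \cite{MD74} and \cite{W64}.
Sections~\ref{s:prelim} and~\ref{s:mon} are preparatory. The basic sets are studied in
Section~\ref{s:basic}, and Theorem~\ref{t:main} is proved in Section~\ref{s:main}.
Theorems~\ref{t:nondense}, \ref{t:pure} and~\ref{t:schur} are proved in
Sections~\ref{s:nondense}, \ref{s:pure} and~\ref{s:schur} respectively.\medskip

{\bf Notation.} Rings are finite, commutative and have an identity; the zero ring is
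allowed. The set of primes dividing $|R|$ is denoted by $\PP$. For $Q\subset\PP$ we
put $Q'=\PP\setminus Q$ and $R_Q=\prod_{p\in Q}R_p$, and write $x_Q$, $X_Q$ for the
projections of $x\in R$, $X\subset R$ to $R_Q$.

Vectors are ordered componentwise, with meet $\wedge$, join $\vee$ and intervals
$[l,k]$. We put $e_T=\sum_{p\in T}e_p$.

For $X\subset R$ we put $X^\#=X\setminus\{0\}$. The ideal generated by $X$ is denoted
by $\UI(X)$, and the largest ideal $I$ with $X+I=X$ by $\LI(X)$.

The group algebra $\C R$ of the additive group is identified with the space of
functions on $R$. Convolution and pointwise product are denoted by $*$ and $\circ$,
and $\xi(X)$ is the characteristic function of $X$.

\section{S-rings over a CC-ring}\label{s:prelim}

Throughout the paper $R$ is a CC-ring.

\subsection{Ideals and characters.}
Fix a generator $t_p$ of $\rad(R_p)$, taking $t_p=p$ if $R_p$ is a Galois ring, and
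put $t^k=(t_p^{k_p})_{p\in\PP}$. Then $I_k=t^{n-k}R$ and $\ann(I_k)=I_{n-k}$. An
element $x$ has {\it level} $k$, and {\it $p$-level} $k_p$, if $xR=I_k$. The elements
of level $k$ form an orbit of $R^\times$ with point stabilizer
$$
U_k=R^\times\cap(1+I_{n-k}).
$$
For $l\le k$, multiplication by $t^{n-k}$ identifies the ring $R/I_{n-k+l}$ with the
section $I_k/I_l$. So every section is a CC-ring, and is a CG-ring if $R$ is. The
group $R^\times$ maps onto its group of units. Since a local ring is additively
generated by its units, any $R^\times$-invariant additive subgroup of $R$ is an ideal.

Let $\Psi$ be the character group of $R^\times$. For $K\le R^\times$ and
$\Gamma\le\Psi$ we write $K^\bot\le\Psi$ and $\Gamma^\bot\le R^\times$ for the
annihilators. Put
$$
\Psi_k=U_k^\bot=\{\psi:\ f(\psi)\le k\}.
$$
The number $f_p(\psi)$ depends only on the restriction of $\psi$ to $R_p^\times$, and
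is zero if and only if this restriction is trivial. Denote by $\psi_{(p)}$ the
$p$-primary part of $\psi$; it is a power of $\psi$. As $1+\rad(R_p)$ is a $p$-group,
we have
\begin{equation}\label{e:primary}
f_r(\psi_{(p)})\le1\ \text{ for } r\ne p,\qquad
f_p(\psi_{(p)})=i\ \Leftrightarrow\ f_p(\psi)=i\ \text{ for } i\ge2.
\end{equation}

\subsection{Definition and properties.}
An {\it S-ring over $R$} is an $R^\times$-invariant subspace $\A$ of $\C R$ that
contains $\xi(\{0\})$ and $\xi(R)$ and is closed under $*$ and $\circ$. It consists of
the functions that are constant on the classes of a partition of $R$. These classes,
the {\it basic sets}, are permuted by $R^\times$. (Working over $\C$ instead of $\Z$
does not change the partitions.) The {\it rank} of $\A$ is its dimension.

Unions of basic sets are called {\it $\A$-sets}, and ideals among them are called
{\it $\A$-ideals}. Sums of $\A$-sets are $\A$-sets, so the $\A$-ideals form a lattice.
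If $X$ is a non-empty $\A$-set, then $\UI(X)$ and $\LI(X)$ are $\A$-ideals. Indeed, the
first is the group generated by $R^\times X$. The second is the intersection of the
groups $uH$, $u\in R^\times$, where $H$ is the set on which $\xi(X)*\xi(-X)$ equals
$|X|$.

For an $\A$-ideal $I$, let $I^\circ$ be the set of elements of $I$ lying in no smaller
$\A$-ideal. The sets $I^\circ$ are $R^\times$-invariant $\A$-sets which partition $R$.
If $J\subset I$ are $\A$-ideals, the functions of $\A$ that are supported in $I$ and
constant on $J$-cosets form an S-ring $\A_{I/J}$ over $I/J$. Its basic sets are the
images of the basic sets contained in $I$. We write $\A_I$ when $J=0$.

A set $X$ is {\it pure} if $\LI(X)=0$, and {\it $p$-rational} if $R_p^\times X=X$. The
S-ring $\A$ is {\it pure} if the basic set containing $1$ is pure. It is {\it dense} if
all ideals are $\A$-ideals, and {\it rational} if all basic sets are
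$R^\times$-invariant. For $K\le R^\times$, the $K$-orbits are the basic sets of the
{\it cyclotomic} ring $\cyc(K,R)$.

Let $R=M\oplus N$ for $\A$-ideals $M$ and $N$. If the basic sets of $\A$ are the sums
of those of $\A_M$ and $\A_N$, then $\A$ is the {\it tensor product}
$\A_M\otimes\A_N$; here $M=0$ is allowed. Given $\A$-ideals $J\subset I$, we say that
$\A$ satisfies the {\it $I/J$-condition} if every basic set outside $I$ is a union of
$J$-cosets. If this holds with $J\ne0$ and $I\ne R$, then $\A$ is a {\it non-trivial
generalized wreath product}. Such an S-ring is not pure.

\subsection{Duality.}
Fix an additive character $\chi$ of $R$ that is non-trivial on every minimal ideal.
Then each additive character is of the form $x\mapsto\chi(xy)$ for a unique $y\in R$.
The Fourier transform
$$
\wh\alpha(y)=\sum_{x\in R}\alpha(x)\chi(xy)
$$
interchanges $*$ and $\circ$ up to scalars, and takes $\xi(I)$ to $|I|\,\xi(\ann(I))$.
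It also interchanges the functions supported in $I$ with those constant on the cosets
of $\ann(I)$. Hence the image $\wh\A$ of an S-ring $\A$ over $R$ is again an S-ring
over $R$, the {\it dual} of $\A$.

\section{Monomials}\label{s:mon}

The space $\C R$ is the direct sum of the eigenspaces
$$
W_\psi=\{\alpha:\ \alpha(ux)=\psi(u)\alpha(x)\ \text{for all}\ u\in R^\times,\ x\in R\},
\qquad\psi\in\Psi,
$$
and the Fourier transform takes $W_\psi$ to $W_{\ov\psi}$. For $f(\psi)\le k\le n$ we
define the monomial $b(\psi,k)$ to be the function $x\mapsto\prod_pb_p(x_p)$, where
\begin{itemize}
\item for $p\notin\sigma(\psi)$, $b_p$ is the characteristic function of $(I_k)_p$,
\item for $p\in\sigma(\psi)$, $b_p(ut_p^{n_p-k_p})=\psi(u)$ for $u\in R_p^\times$, and
$b_p$ vanishes on the other levels.
\end{itemize}
The vectors $k$ and $l=k-f(\psi)$ are called the {\it top} and the {\it bottom} of the
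monomial. In particular, $b(1,k)=\xi(I_k)$.

A function in $W_\psi$ is determined by its values at the points $t^{n-k}$, and it
vanishes there unless $f(\psi)\le k$. So the monomials with character $\psi$ form a
basis of $W_\psi$, and all the monomials form a basis of $\C R$.

A monomial is supported in $I_k$ and is constant on $I_l$-cosets. Indeed, if $R$ is
local, $\psi\ne1$ and $x$ has level $k$, then $x+I_l=U_{f(\psi)}x$. It follows that
the monomials with bottom $\ge v$ and top $\le w$ are exactly the monomials of the
ring $I_w/I_v$, regarded as functions on $R$.

\begin{lemma}\label{l:fourier}
The Fourier transform of $b(\psi,k)$ is a non-zero multiple of
$b(\ov\psi,\,n+f(\psi)-k)$.
\end{lemma}
\proof We may assume that $R$ is local and $\psi\ne1$. Put $b=b(\psi,k)$ and
$f=f(\psi)$. Since $b$ is constant on $I_{k-f}$-cosets, $\wh b$ is supported in
$I_{n+f-k}$. Since $b$ is supported in $I_k$, the function $\wh b$ is constant on
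$I_{n-k}$-cosets. If $y\in I_{n+f-k-1}$ and $u\in U_{f-1}$, then $uy-y\in I_{n-k}$, so
that $\wh b(y)=\wh b(uy)=\ov\psi(u)\wh b(y)$. As $\psi$ is non-trivial on $U_{f-1}$,
this gives $\wh b(y)=0$. Thus $\wh b$ is a non-zero element of $W_{\ov\psi}$ supported
on the level $n+f-k$.\bull

The next statement is verified directly in each component.

\begin{lemma}\label{l:prod}
Let $m=k\wedge k'$. If $m$ agrees with $k$ on $\sigma(\psi)$ and with $k'$ on
$\sigma(\varphi)$, then
$$
b(\psi,k)\circ b(\varphi,k')=\sum_{T\subset\sigma(\psi)\setminus\sigma(\psi\varphi)}
(-1)^{|T|}\,b(\psi\varphi,m-e_T).
$$
Otherwise this product is zero.\bull
\end{lemma}

\section{Basic sets}\label{s:basic}

In this section $\A$ is an S-ring over $R$. For an $\A$-ideal $I_k$ set
$$
Q(k)=\{p\in\PP:\ k_p>0\ \text{and}\ I_{k-e_p}\ \text{is an $\A$-ideal}\}.
$$
For $p\in Q(k)$, all elements of $I_k^\circ$ have $p$-level $k_p$.

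\begin{theorem}\label{t:basic}
Let $I=I_k$ be an $\A$-ideal, $Q=Q(k)$, and $X\subset I^\circ$ a basic set. Then
\begin{enumerate}
\item[\rm(1)] $R^\times X=I^\circ$,
\item[\rm(2)] $X$ is $p$-rational for all $p\notin Q$,
\item[\rm(3)] if $x\in X$, $y\in I^\circ$ and $x_Q=y_Q$, then $y\in X$.
\end{enumerate}
\end{theorem}

We prove the three statements in turn, with the help of two lemmas.

\begin{lemma}\label{l:split}
Let $X\subset R^\circ$ be a pure basic set which is $p$-rational for some $p\in\PP$.
Then $R=M\oplus N$ for some $\A$-ideals $M$ and $N\ne0$, and $X=Z+N^\#$ for a basic
set $Z\subset M^\circ$.
\end{lemma}
\proof Fix $j\in I_{e_p}^\#$. By $p$-rationality,
\begin{equation}\label{e:expand}
\xi(X)=\sum_{i=0}^{n_p}\xi(I_{ie_p})*\alpha_i
\end{equation}
for some integer-valued functions $\alpha_i$ supported in $R_{p'}$. Here
$\alpha_0(z)=\xi(X)(z)-\xi(X)(z+j)$ for $z\in R_{p'}$. The support $Z$ of $\alpha_0$ is
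non-empty because $X$ is pure.

Modulo $p$, the convolution square of $\xi(I_{ie_p})$ is zero for $i\ge1$. So the $p$th
convolution power of $\xi(X)$ is congruent to $\sum_z\alpha_0(z)\xi(\{pz\})$. Since
$\alpha_0=\pm1$ on $Z$, and $p$ acts on $R_{p'}$ as a unit of $R$ does, we conclude that
$pZ$, and hence $Z$, is an $\A$-set.

The $\A$-ideal $M=\UI(Z)$ lies in $R_{p'}$, so it does not meet $X$. Therefore
$\alpha_0=-\xi(Z)$ and $Z+j\subset X$. By (\ref{e:expand}), the $\A$-ideal
$N=\LI(X\cup Z)$ contains $I_{e_p}$. So $M+N$ meets $X$, whence $M+N=R$. The set
$X=(X\cup Z)\setminus M$ is a union of $(M\cap N)$-cosets, whence $M\cap N=0$. Thus
$X\cup Z=Z+N$ and $X=Z+N^\#$.

Finally, if $Z_1\subset Z$ is a basic set, then $Z_1+N^\#$ is an $\A$-set inside $X$,
and so $Z_1=Z$. Since $Z$ generates $M$, it lies in $M^\circ$.\bull

\proofof{statement (1)} We may assume that $I=R$. It suffices to show that each basic
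set $X\subset R^\circ$ contains a unit. The $R^\times$-invariant functions of $\A$ form
an S-ring with the same ideals and with basic sets $R^\times X$. So we may assume that
$\A$ is rational.

We use induction on $|R|$, the case $R=0$ being trivial. If $J=\LI(X)\ne0$, then $X$ is
the full preimage of a basic set of $\A_{R/J}$ lying in $(R/J)^\circ$. The latter
contains a unit, and this unit lifts to $R$. If $X$ is pure, write $X=Z+N^\#$ as in
Lemma~\ref{l:split}. By induction $Z$ contains a generator of $M$. Adding to it a
generator of $N$, we obtain a unit in $X$.\bull

\begin{lemma}\label{l:eigen}
Let $J$ be an $\A$-ideal, and let $\alpha\in\A\cap W_\psi$ be a non-zero function
supported in $J^\circ$. Then $|\alpha|$ is constant on $J^\circ$, and any other such
function is proportional to $\alpha$. Moreover, for $p\in\sigma(\psi)$ we have
$$
J^\circ=(J_p\setminus H_p)\times Y,
$$
where $Y\subset R_{p'}$ and $H\subset J$ is an $\A$-ideal such that $J/H$ is a
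non-trivial $p$-group.
\end{lemma}
\proof The first assertion follows from statement (1). Let $p\in\sigma(\psi)$. Then
$\alpha$ vanishes on $R_{p'}$, so a generator of $J_{p'}$ is not in $J^\circ$. Hence
$J_{p'}$ lies in an $\A$-ideal $H$ that is maximal among those properly contained in
$J$. If $H_1$ is another such maximal $\A$-ideal, then $H+H_1=J$. As the ideals of $R_p$
form a chain, this gives $(H_1)_p=J_p$. So we can take for $Y$ the complement in
$J_{p'}$ of the union of all the ideals $(H_1)_{p'}$.\bull

\proofof{statement (2)} Suppose that $X$ is not $p$-rational. Then some character
$\psi$ with $p\in\sigma(\psi)$ is trivial on the stabilizer of $X$ in $R^\times$. Let
$\alpha$ be equal to $\psi(u)$ on $uX$ for $u\in R^\times$, and to zero outside
$I^\circ$. Then $\alpha\in\A\cap W_\psi$. Let $B$ be the set of $p$-levels of the
elements of $I^\circ$. By Lemma~\ref{l:eigen}, to prove that $p\in Q$ it suffices to show
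that $|B|=1$.

Choose an $\wh\A$-ideal $J$ such that $\gamma=\wh\alpha\circ\xi(J^\circ)\ne0$, where
$J^\circ$ refers to $\wh\A$. Then $\gamma=\wh\beta$ for some $\beta\in\A\cap W_\psi$. By
Lemma~\ref{l:eigen} we have $\beta\circ\xi(I^\circ)=\lambda\alpha$ for a scalar
$\lambda$.

Denote by $\eta[i]$ the part of a function $\eta$ supported on the $p$-level $i$, and put
$i^*=n_p+f_p(\psi)-i$. By Lemma~\ref{l:fourier}, for $\eta\in W_\psi$ the transform of
$\eta[i]$ is $\wh\eta[i^*]$. So for $f_p(\psi)\le i\le n_p$ the Parseval identity gives
\begin{equation}\label{e:parseval}
\lambda|R|\,\|\alpha[i]\|^2=|R|\,\langle\beta[i],\alpha[i]\rangle
=\langle\gamma[i^*],\wh\alpha[i^*]\rangle=\|\gamma[i^*]\|^2 .
\end{equation}
Since $\gamma\ne0$, we have $\lambda\ne0$. Hence $\gamma[i^*]\ne0$ for all $i\in B$.

Let $q$ be the order of the residue field of $R_p$. Then $R_p$ has $(q-1)q^{i-1}$
elements of level $i\ge1$. Applying Lemma~\ref{l:eigen} to $\alpha$ and to $\gamma$, we
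get $\|\alpha[i]\|^2=Cq^i$ and $\|\gamma[i^*]\|^2=C'q^{i^*}$ for $i\in B$, where $C$ and
$C'$ are positive and independent of $i$. By (\ref{e:parseval}) the number $i-i^*$ does
not depend on $i\in B$. Thus $|B|=1$.\bull

\proofof{statement (3)} Again let $I=R$ and use induction on $|R|$. By statement (1) we
have $y\in R^\times X$. If $J=\LI(X)\ne0$, then the images of $x$ and $y$ lie in
$(R/J)^\circ$, and the set $Q$ computed for $\A_{R/J}$ is contained in the original one.
By induction $y\in X+J=X$.

Let $X$ be pure. If $Q=\PP$, there is nothing to prove. Otherwise, statement (2) and
Lemma~\ref{l:split} give $X=Z+N^\#$, and so $y\in M^\circ+N^\#$. The set $Q$ computed for
$\A_M$ is contained in the original one, because adding $N$ to a maximal ideal of $M$
gives a maximal ideal of $R$. By induction the $M$-component of $y$ lies in $Z$. Thus
$y\in X$.\bull

\begin{corollary}\label{c:local}
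Let $I_k$ be an $\A$-ideal, and let $\alpha\in\A\cap W_\psi$ be a non-zero function
supported in $I_k^\circ$. Then $f(\psi)\le k$, $\sigma(\psi)\subset Q(k)$, and $\alpha$ is
proportional to $b(\psi,k)\circ\xi(I_k^\circ)$.
\end{corollary}
\proof Let $X$ be the basic set containing $x=t^{n-k}$. We may assume that
$\alpha(x)=1$. The character $\psi$ is trivial on the stabilizer of $X$. This stabilizer
contains $U_k$ and, by statement (2), the groups $R_p^\times$ with $p\notin Q=Q(k)$. This
proves the first two claims. If $y\in I_k^\circ$, then $y_Q=(ux)_Q$ for some unit $u$. By
statement (3) we have $y\in uX$, and so $\alpha(y)=\psi(u)=b(\psi,k)(y)$.\bull

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

The theorem will be deduced from the following statement.

\begin{theorem}\label{t:mon}
Any S-ring over a CC-ring is spanned by monomials.
\end{theorem}
\proof The S-ring $\A$ is the sum of the spaces $\A\cap W_\psi$. Fix $\psi$ and put
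$S=\sigma(\psi)$. Let $b_s$ run over the monomials of $R_S$ with character $\psi$, where
$s$ is the top.

If $I_k$ is an $\A$-ideal with $S\subset Q(k)$, then $I_k^\circ$ is the product of one
level of $R_S$ and an $R^\times$-invariant subset $Y$ of $R_{S'}$. In this case
$b(\psi,k)\circ\xi(I_k^\circ)=b_s\otimes\xi(Y)$ with $s=k_S$. So by
Corollary~\ref{c:local},
$$
\A\cap W_\psi=\bigoplus_s\, b_s\otimes V_s,
$$
where each $V_s$ is spanned by the characteristic functions of pairwise disjoint
$R^\times$-invariant subsets of $R_{S'}$. Apply the same argument to
$\wh\A\cap W_{\ov\psi}$. By Lemma~\ref{l:fourier}, it shows that the Fourier transform
$\wh V_s$ of $V_s$ is also spanned by such functions. Therefore $V_s$ is closed under
both $\circ$ and $*$.

Suppose that $V_s\ne0$, and let $I$ be the union of the supports of its elements. Then
$\xi(I)$ and $\xi(I)*\xi(I)$ belong to $V_s$. So $I+I\subset I$, and $I$ is an ideal.
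Similarly, the union of the supports of the elements of $\wh V_s$ is an ideal $\ann(J)$
of $R_{S'}$, whose characteristic function lies in $\wh V_s$. Hence $\xi(J)\in V_s$, and
all functions of $V_s$ are constant on $J$-cosets.

Thus $V_s$ is a rational S-ring over $I/J$. By statement (1) of Theorem~\ref{t:basic},
its basic sets are the sets $H^\circ$, where $H$ runs over its ideals. So $V_s$ is
spanned by characteristic functions of ideals, and $b_s\otimes V_s$ is spanned by
monomials.\bull

\proofof{Theorem~\ref{t:main}} For an S-ring $\A$ put
$$
\Lambda=\{k:\ \xi(I_k)\in\A\},\qquad \Gamma_k=\{\psi:\ b(\psi,k)\in\A\}.
$$
Then $\Gamma^l$ is the set of characters of the monomials of $\A$ with bottom $l$. By
Theorem~\ref{t:mon}, these data determine $\A$, and any monomial occurring in the
expansion of an element of $\A$ belongs to $\A$.

Let $\psi\in\Gamma_k$. Then $\ov\psi\in\Gamma_k$, because $\A$ is closed under complex
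conjugation. Lemma~\ref{l:prod} for $b(\psi,k)\circ b(\ov\psi,k)$ shows that
$k\in\Lambda$ and $k-e_p\in\Lambda$ for $p\in\sigma(\psi)$. The same lemma shows that
$\Gamma_k$ is a group for $k\in\Lambda$. By Lemma~\ref{l:fourier} the data of $\wh\A$ are
\begin{equation}\label{e:dual}
\wh\Lambda=\{n-l:\ l\in\Lambda\},\qquad \wh\Gamma_{n-l}=\Gamma^l.
\end{equation}
Applying what was just proved to $\wh\A$, we obtain (C3) and the rest of (C1). Under the
hypothesis of (C2), the function
$$
\bigl(b(\psi,k)\circ\xi(I_{k'})\bigr)*\xi(I_{k'-f(\psi)})
$$
lies in $\A$ and is a positive multiple of $b(\psi,k')$. So (C2) holds as well.

Conversely, let $(\Lambda,\Gamma)$ be a character system, and let $\A$ be the span of its
monomials. This space is $R^\times$-invariant and contains $\xi(\{0\})$ and $\xi(R)$. The
axioms are symmetric with respect to tops and bottoms. So (\ref{e:dual}) defines a
character system, and its monomials span the Fourier transform of $\A$. It therefore
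suffices to check that $\A$ is closed under $\circ$. We first observe that
\begin{equation}\label{e:down}
\psi\in\Gamma_k,\quad m\in\Lambda,\quad m\le k,\quad m=k\ \text{on}\ \sigma(\psi)
\qquad\Rightarrow\qquad\psi\in\Gamma_m.
\end{equation}
Indeed, $m-f(\psi)=m\wedge(k-f(\psi))$ lies in $\Lambda$ by (C1), and (C2) applies.

Now let $\psi\in\Gamma_k$ and $\varphi\in\Gamma_{k'}$ be such that the product in
Lemma~\ref{l:prod} is non-zero. By (\ref{e:down}), the characters $\psi$ and $\varphi$,
and hence $\psi\varphi$, belong to $\Gamma_m$, where $m=k\wedge k'$. For
$T\subset\sigma(\psi)\setminus\sigma(\psi\varphi)$ we have $m-e_T\in\Lambda$ by (C1). So
$\psi\varphi\in\Gamma_{m-e_T}$ by (\ref{e:down}). Thus all terms of the product lie in
$\A$.\bull

From now on, $\Lambda$, $\Gamma_k$ and $\Gamma^l$ refer to the character system of the
S-ring $\A$.

\begin{corollary}\label{c:sets}
Let $k\in\Lambda$ and $Q=Q(k)$. Two elements $x,y\in I_k^\circ$ lie in the same basic set
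if and only if $x_Q$ and $y_Q$ lie in the same orbit of the group $\Gamma_k^\bot$. In
particular, if $\A$ is dense, its basic sets of level $k$ are the orbits of
$\Gamma_k^\bot$.
\end{corollary}
\proof Let $X$ be the basic set containing $t^{n-k}$, and $K$ its stabilizer in
$R^\times$. By Theorem~\ref{t:basic} it suffices to show that $K^\bot=\Gamma_k$. If
$\psi\in\Gamma_k$, then $b(\psi,k)$ equals $1$ on $X$, whence $\psi\in K^\bot$. If
$\psi\in K^\bot$, then $\A\cap W_\psi$ contains the function equal to $\psi(u)$ on $uX$
and to zero outside $I_k^\circ$. It is a combination of monomials $b(\psi,k')\in\A$ with
$k'\le k$. Among these only $b(\psi,k)$ can be non-zero at $t^{n-k}$. So
$\psi\in\Gamma_k$.\bull

\begin{corollary}\label{c:wreath}
Let $v\le w$ belong to $\Lambda$. If every monomial of $\A$ has top $\le w$ or bottom
$\ge v$, then $\A$ satisfies the $I_w/I_v$-condition.
\end{corollary}
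\proof Each monomial of $\A$, and hence each function of $\A$, is constant on the
$I_v$-cosets outside $I_w$.\bull

\section{Non-dense S-rings}\label{s:nondense}

In the rest of the paper $R$ is a CG-ring. Theorem~\ref{t:nondense} will be proved after
two lemmas.

\begin{lemma}\label{l:power}
Let $f_p(\psi)=i$, where $i\ge3$ if $p$ is odd, and $i\ge4$ if $p=2$. Then
$f_p(\psi^p)=i-1$.
\end{lemma}
\proof For such $i$ and all $x\in R_p$, we have $(1+p^{i-2}x)^p\equiv1+p^{i-1}x$ and
$(1+p^{i-1}x)^p\equiv1$ modulo $p^i$.\bull

\begin{lemma}\label{l:interval}
If $\psi\in\Gamma_k$, then $[k-f(\psi),k]\subset\Lambda$.
\end{lemma}
\proof Since $\Lambda$ is closed under meets, it suffices to show that
$k-ie_p\in\Lambda$ for $1\le i\le f_p(\psi)$. For $i=1$ this is contained in (C1).

Let $\varphi\in\Gamma_k$ be of $p$-power order, with $j=f_p(\varphi)\ge2$, and put
$l=k-f(\varphi)$. By (\ref{e:primary}),
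$$
k-je_p=l+e_{\sigma(\varphi)\setminus\{p\}},\qquad k-(j-1)e_p=l+e_{\sigma(\varphi)}.
$$
Both vectors lie in $\Lambda$, by (C1) and closure under joins. If $f_p(\psi)\ge2$, then
by Lemma~\ref{l:power} the powers of $\psi_{(p)}$ provide such a $\varphi$ for
$j=f_p(\psi)$ and for all $j$ with $3\le j\le f_p(\psi)$. This covers all $i\ge2$.\bull

\proofof{Theorem~\ref{t:nondense}} Call a pair $(p,r)$ of primes of $\PP$, possibly
equal, {\it bad} if $\Lambda$ contains no interval $[l,k]$ with $l\le k$, $l_p=0$ and
$k_r=n_r$.

Suppose that there are no bad pairs. Then for $p\ne r$ the lattice $\Lambda$ contains a
vector with $p$-coordinate $0$ and $r$-coordinate $n_r$. Taking meets, we get
$n_re_r\in\Lambda$. The pair $(r,r)$ gives vectors of $\Lambda$ with any prescribed
$r$-coordinate. So $ie_r\in\Lambda$ for all $r$ and $0\le i\le n_r$, and $\A$ is dense.

Thus a non-dense S-ring has a bad pair $(p,r)$. Let $v$ be the least vector of $\Lambda$
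with $v_p>0$, and $w$ the greatest one with $w_r<n_r$. By Lemma~\ref{l:interval}, every
monomial of $\A$ has top $\le w$ or bottom $\ge v$. By Corollary~\ref{c:wreath}, $\A$
satisfies both the $I_w/I_{v\wedge w}$-condition and the $I_{v\vee w}/I_v$-condition.
Since $v\ne0$ and $w\ne n$, it is a non-trivial generalized wreath product unless
$v\wedge w=0$ and $v\vee w=n$.

In the remaining case $R=I_w\oplus I_v$. Each monomial of $\A$ then equals
$\beta\otimes\xi(\{0\})$ or $\beta\otimes\xi(I_v)$, where $\beta\in\A_{I_w}$ is its
restriction to $I_w$. So $\A=\A_{I_w}\otimes\A_{I_v}$, and the second factor has
rank~$2$. If $I_v$ were a field, we would have $v=e_p$, $n_p=1$ and $w=n-e_p$, whence
$r=p$. Then the interval $[0,e_p]$ would lie in $\Lambda$, although $(p,p)$ is bad.\bull

\begin{remark}\rm
Theorems~\ref{t:pure} and~\ref{t:nondense} do not extend to CC-rings. Over
$\GF(5)[t]/(t^4)$, take $\Lambda=\{0,1,3,4\}$. Let $\Gamma_4$ be generated by a character
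of order $5$ and conductor $4$, and let the other groups be trivial. This character
system defines a pure non-dense S-ring of rank $8$ over a local ring.
\end{remark}

\section{Pure S-rings}\label{s:pure}

In this section we prove Theorem~\ref{t:pure}. Let $\A$ be a dense S-ring. Then (C1) is
automatic, and (C2) says that the condition $\psi\in\Gamma_k$ depends only on the
coordinates of $k$ in $\sigma(\psi)$. The basic set containing $1$ is the group
$K=\Gamma_n^\bot$. It is a union of $I_{e_p}$-cosets if and only if $n_p\ge2$ and
$K\ge1+I_{e_p}$. Therefore
\begin{equation}\label{e:pure}
\A\ \text{is pure}\quad\Leftrightarrow\quad
\text{whenever $n_p\ge2$, some $\theta\in\Gamma_n$ has $f_p(\theta)=n_p$}.
\end{equation}
Moreover, $\A$ is cyclotomic if and only if $\Gamma_k=\Gamma_n\cap\Psi_k$ for all $k$. The
following theorem shows that in the pure case this can fail in only one place.

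\begin{theorem}\label{t:densepure}
Let $\A$ be a dense pure S-ring over a CG-ring, and $\Gamma=\Gamma_n$. Suppose that
$f(\psi)\le k\le n$ and that $\psi$ belongs to exactly one of the groups $\Gamma$ and
$\Gamma_k$. Then $n_2=3$, $k_2=2$, $f_2(\psi)=1$, and $\Gamma$ contains no character with
$f_2=2$.
\end{theorem}

The proof is based on the following lemma.

\begin{lemma}\label{l:shift}
Let $\A$ be dense, $l\le k$ and $s=k-l$. Suppose that one of the groups
$\Gamma_k\cap\Psi_s$ and $\Gamma^l\cap\Psi_s$ contains, for each $p$ with $s_p\ge2$, a
character with $f_p=s_p$. Then these two groups coincide.
\end{lemma}
\proof It suffices to show that if $\Delta=\Gamma_k\cap\Psi_s$ has this property, then
$\Delta\subset\Gamma^l$. Indeed, by duality the same then holds with the two groups
interchanged, and the property passes to the larger group.

Let $D$ be the set of $\psi\in\Delta$ such that $f_p(\psi)=s_p$ whenever $s_p\ge2$. For
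$\psi\in D$ the vector $l+f(\psi)$ agrees with $k$ on $\sigma(\psi)$. So $D\subset\Gamma^l$
by (C2). On the other hand, by (\ref{e:primary}) the set $D$ is the direct product of
subsets $D_p$ of the Sylow subgroups of $\Delta$. Here $D_p$ is the complement of a proper
subgroup if $p\in\PP$ and $s_p\ge2$, and is the whole Sylow subgroup otherwise. So each
$D_p$ generates its Sylow subgroup. As the primary parts of a character are powers of it,
$D$ generates $\Delta$. The claim now follows from (C3).\bull

\proofof{Theorem~\ref{t:densepure}} By (\ref{e:pure}) and Lemma~\ref{l:shift} we have
$\Gamma^0=\Gamma$. Call a vector $s\le n$ with positive coordinates {\it attained} if for
each $p$ with $s_p\ge2$ some $\theta\in\Gamma$ has $f_p(\theta)=s_p$. In this case
$\theta_{(p)}\in\Gamma\cap\Psi_s$ by (\ref{e:primary}). So Lemma~\ref{l:shift}, applied to
the pairs $(0,s)$ and $(n-s,n)$, gives
\begin{equation}\label{e:attained}
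\Gamma_s=\Gamma\cap\Psi_s=\Gamma^{n-s}\qquad\text{for any attained }s.
\end{equation}
By (\ref{e:pure}) and Lemma~\ref{l:power}, a vector $s$ with positive coordinates is
attained unless $s_2=2$, $n_2\ge3$ and $\Gamma$ contains no character with $f_2=2$.

By (C2) we may change the coordinates of $k$ outside $\sigma(\psi)$ at will. First set them
equal to $1$. Then $k$ is positive, and by (\ref{e:attained}) it is not attained. Hence
$2\in\sigma(\psi)$, $k_2=2$, $n_2\ge3$, and $\Gamma$ contains no character with $f_2=2$.

Next set these coordinates equal to $0$. Then $s=n-k+f(\psi)$ is positive and
$\psi\in\Psi_s$. Moreover, $\psi\in\Gamma_k$ if and only if $\psi\in\Gamma^{n-s}$. So $s$ is
not attained either, whence $n_2-2+f_2(\psi)=2$. Since $n_2\ge3$ and $f_2(\psi)\ge1$, we
obtain $n_2=3$ and $f_2(\psi)=1$.\bull

In the next two lemmas $R_2=\GR(8,d)$. We write $\ov x$ for the residue of $x\in R_2$
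modulo $2$, and $\tr$ for the absolute trace of $\GF(2^d)$. Put $U=1+2R_2$. Since
$(1+2x)^2=1+4(x+x^2)$, the squares in $U$ form the group
\begin{equation}\label{e:squares}
U^2=\{1+4x:\ \tr(\ov x)=0\},
\end{equation}
which has index $2$ in $1+4R_2$.

\begin{lemma}\label{l:index}
A pure group $K\le R^\times$ satisfies {\rm(E1)} if and only if $K^\bot$ contains no
character with $f_2=2$. In this case $\theta(1+4x)=(-1)^{\tr(\ov x)}$ for all $x\in R_2$ and
all $\theta\in K^\bot$ with $f_2(\theta)=3$.
\end{lemma}
\proof The restrictions to $U$ of the elements of $K^\bot$ form the character group
$\Theta$ of $U/(K\cap U)$. By purity, some element of $\Theta$ is non-trivial on $1+4R_2$.
The absence of characters with $f_2=2$ means that the restriction of $\Theta$ to $1+4R_2$ is
injective. This is certainly so if $|\Theta|=2$.

Conversely, let the restriction be injective. As $1+4R_2$ has exponent $2$, so does
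$\Theta$. Hence the elements of $\Theta$ are trivial on $U^2$. By (\ref{e:squares}) this gives
both $|\Theta|=2$ and the formula for $\theta$.\bull

\begin{lemma}\label{l:exc}
If $K$ and $\B$ satisfy {\rm(E1)} and {\rm(E2)}, then $\E(K,\B)$ is a dense pure S-ring over
$R$. It is spanned by the monomials of $\B$ with $(l_2,k_2)=(1,2)$ and the monomials of
$\cyc(K,R)$ with $(l_2,k_2)\ne(1,2)$, where $l$ is the bottom and $k$ the top.
\end{lemma}
\proof Here the monomials of $\ov R=2R/4R_2$ are identified with the monomials of $R$ for
which $(l_2,k_2)$ is $(1,1)$, $(1,2)$ or $(2,2)$. Let $\mathcal M$ be the set of monomials
described in the statement.

By (E2), the S-rings $\B$ and $\cyc(K,R)$ have the same monomials with $(l_2,k_2)=(1,1)$. By
(C2) the same is true for $(2,2)$. By Lemma~\ref{l:index}, the set $\mathcal M$ has no
monomials with $(l_2,k_2)$ equal to $(0,2)$ or $(1,3)$. Consequently, the monomials of
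$\mathcal M$ with a given top $k$ are those of $\B$ if $k_2=2$, and those of $\cyc(K,R)$
otherwise. Likewise, the monomials with a given bottom $l$ are those of $\B$ if $l_2=1$, and
those of $\cyc(K,R)$ otherwise. In all cases their characters form a group.

Condition (C2) is inherited from the two S-rings. Thus $\mathcal M$ is the set of monomials
of a character system with $\Lambda=[0,n]$. By Theorem~\ref{t:main} it spans a dense S-ring.
By Corollary~\ref{c:sets}, its basic sets are the $K$-orbits on the levels with $k_2\ne2$, and
the $\rho$-preimages of basic sets of $\B$ on the levels with $k_2=2$. So this S-ring is
$\E(K,\B)$. It is pure because $K$ is one of its basic sets.\bull

\proofof{Theorem~\ref{t:pure}} A tensor product is pure if and only if its factors are pure,
and S-rings of rank~$2$ are pure. With Lemma~\ref{l:exc} this proves the sufficiency.

A pure S-ring is not a non-trivial generalized wreath product. So by
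Theorem~\ref{t:nondense} and induction, it is the tensor product of S-rings of rank~$2$ over
non-fields and a dense pure S-ring $\A$. Suppose that $\A$ is not cyclotomic, and put
$K=\Gamma_n^\bot$. By Theorem~\ref{t:densepure} and Lemma~\ref{l:index}, we have $n_2=3$ and
$K$ satisfies (E1). Moreover, $\A$ and $\cyc(K,R)$ have the same monomials apart from those
with $(l_2,k_2)=(1,2)$. Hence $\B=\A_{2R/4R_2}$ satisfies (E2), and $\A=\E(K,\B)$ by
Lemma~\ref{l:exc}. Thus $\A$ is exceptional.

It remains to discuss existence. If $R_2=\GR(8,1)$, there are no characters with $f_2=1$, so
that always $\E(K,\B)=\cyc(K,R)$. Let $d\ge2$. By (\ref{e:squares}), the group $U$ has a
subgroup $K$ of index $2$ that does not contain $1+4R_2$. This $K$ satisfies (E1), and
$\B=\cyc(\GF(2^d)^\times,\ov R)$ satisfies (E2). The set $2R_2\setminus4R_2$ is a basic set of
$\E(K,\B)$, but it splits into $2^d-1>1$ orbits of $K$. So $\E(K,\B)$ is exceptional.\bull

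\section{Schurian S-rings}\label{s:schur}

We say that a permutation $g$ of $R$ {\it multiplies} a function $\alpha$ by $\varepsilon$ if
$$
\alpha(g(x)-g(y))=\varepsilon\,\alpha(x-y),\qquad x,y\in R,
$$
and that it {\it preserves} $\alpha$ if this holds with $\varepsilon=1$. The permutations
preserving all functions of $\A$ form the group $\aut(\A)$. The S-ring $\A$ is {\it schurian}
if its basic sets are the orbits of the stabilizer of $0$ in $\aut(\A)$. Equivalently, $\A$
contains every function preserved by all elements of $\aut(\A)$. Theorem~\ref{t:schur} will
follow from a statement on a single Galois ring.

\begin{lemma}\label{l:rigid}
Let $R=\GR(p^n,d)$ with $n\ge2$, and let $g$ be a permutation of $R$ preserving $\xi(I)$ for all
ideals $I$. Suppose that $g$ multiplies by a scalar some monomial $b(\theta,n)$ with
$f(\theta)=n$. If $g$ multiplies $b(\psi,k)$ by $\varepsilon$, then it multiplies $b(\psi,k')$ by
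$\varepsilon$ for all $k'\in[f(\psi),n]$.
\end{lemma}
\proof A scalar by which $g$ multiplies a monomial is a ratio of two character values. So its
order divides $|R^\times|$. Choose a prime $r\equiv1\pmod{|R^\times|}$; it is odd and differs
from $p$. Let $\omega$ be a primitive root modulo $r$, and consider the permutation
$\tilde g:(x,y)\mapsto(g(x),\omega y)$ of the CG-ring $\tilde R=R\times\GF(r)$.

The functions preserved by $\tilde g$ form a space closed under $*$ and $\circ$. The
intersection $\mathcal C$ of its images under the units of $\tilde R$ is therefore a dense
S-ring over $\tilde R$. A monomial lies in $\mathcal C$ if and only if $\tilde g$ preserves it.
So for a character $\lambda$ of $\GF(r)^\times$ we have
$$
b(\psi,k)\otimes b(\lambda,1)\in\mathcal C\quad\Leftrightarrow\quad
g\ \text{multiplies}\ b(\psi,k)\ \text{by}\ \lambda(\omega)^{-1}.
$$
By the choice of $r$, each of our scalars is of the form $\lambda(\omega)^{-1}$. In particular,
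$\mathcal C$ is pure by (\ref{e:pure}) and the assumption on $\theta$.

Theorem~\ref{t:densepure}, applied to $\mathcal C$, now proves the lemma except in one case. In
that case $p^n=8$ and $f(\psi)=1$, so that $d\ge2$, and $\theta(1+4x)=(-1)^{\tr(\ov x)}$ by
Lemma~\ref{l:index}. The tops $1$ and $3$ are still covered by the theorem, and it remains to
compare the tops $2$ and $3$.\medskip

Let $F=R/2R$, and let $\pi$ be the permutation of $F$ induced by $g$. For $x\in R$ define a
permutation $A_x$ of $F$ by
$$
A_x(\ov a)=\ov{a'},\qquad\text{where}\quad g(x+2a)-g(x)=2a'.
$$
If $x-y$ is a unit, $x'=x+2a$ and $y'=y+2b$, then
$$
\frac{(x-y')(x'-y)}{(x-y)(x'-y')}=1+\frac{4ab}{(x-y)^2}.
$$
The value of $\theta$ on the left-hand side does not change when $g$ is applied to the four
points. Hence for all $a,b\in F$,
\begin{equation}\label{e:form}
\tr\frac{A_x(a)A_y(b)}{(\pi(\ov x)-\pi(\ov y))^2}=\tr\frac{ab}{(\ov x-\ov y)^2}.
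\end{equation}
The trace form is non-degenerate and $A_y$ is onto. So $A_x$ is additive and depends only on
$\ov x$. From now on we take the subscripts in $F$.

Fix distinct $x,z\in F$. As $y$ runs over $F\setminus\{x,z\}$, each of the elements
$$
\mu=\Bigl(\frac{z-y}{x-y}\Bigr)^2,\qquad
h(\mu)=\Bigl(\frac{\pi(z)-\pi(y)}{\pi(x)-\pi(y)}\Bigr)^2
$$
runs once over the non-empty set $F_0=F\setminus\{0,1\}$. Thus $h$ is a permutation of $F_0$.
Comparing (\ref{e:form}) for the pairs $(x,y)$ and $(z,y)$, we obtain
$$
A_z(\mu a)=h(\mu)A_x(a),\qquad\mu\in F_0,\ a\in F.
$$
Adding these equalities for $\mu$ and $\mu+1$ shows that $A_z=cA_x$ for some $c\in F^\times$.
Hence $A_z(\mu a)=\tau(\mu)A_z(a)$ for all $\mu\in F$, where $\tau$ fixes $0$ and $1$ and equals
$h/c$ on $F_0$. Since $A_z$ is an additive bijection, $\tau$ is an automorphism of the field
$F$. Both $\tau$ and $c\tau$ permute $F_0$, which forces $c=1$.

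Thus all the $A_x$ coincide with a single map $A:a\mapsto s\tau(a)$, where $s\in F^\times$.
Substituting this in (\ref{e:form}) gives $(\pi(x)-\pi(y))^2=s^2\tau(x-y)^2$, that is,
$\pi(x)-\pi(y)=A(x-y)$. Regard $\psi$ as a character of $F^\times$. It follows that $g$
multiplies $b(\psi,2)$, as well as $b(\psi,3)$, by $\varepsilon$ if and only if
$\psi(A(a))=\varepsilon\psi(a)$ for all $a\in F^\times$.\bull

\proofof{Theorem~\ref{t:schur}} By Theorem~\ref{t:nondense} we may assume that the schurian
S-ring $\A$ is dense. Suppose that it is not a non-trivial generalized wreath product. If
$n_p\ge2$, then the $I_{n-e_p}/I_{e_p}$-condition fails. So by Corollary~\ref{c:wreath}, $\A$
contains a monomial whose character $\theta_p$ satisfies $f_p(\theta_p)=n_p$.

Let $g\in\aut(\A)$. By density, $g$ preserves the congruence modulo every ideal. So it acts
componentwise, by permutations $g_p$ of the rings $R_p$. It preserves a monomial if and only if
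each $g_p$ multiplies the $p$th factor by a scalar and the product of these scalars is $1$.
Applying this to the monomial of $\theta_p$, we see that $g_p$ satisfies the hypothesis of
Lemma~\ref{l:rigid} whenever $n_p\ge2$. For $n_p=1$ the conclusion of that lemma is trivial.

Consequently, if $g$ preserves $b(\psi,k)$, then it preserves $b(\psi,k')$ for all
$k'\in[f(\psi),n]$. Since $\A$ is schurian, this gives $\Gamma_k=\Gamma_n\cap\Psi_k$ for all $k$.
Thus $\A$ is cyclotomic. Finally, $\Gamma_n$ contains all the characters $\theta_p$, so $\A$ is
pure by (\ref{e:pure}).\bull

\begin{thebibliography}{99}

\bibitem{EP02}
S.~Evdokimov, I.~Ponomarenko, {\it Characterization of cyclotomic schemes and normal Schur
rings over a cyclic group}, St.~Petersburg Math.\ J.\ {\bf 14} (2003), 189--221.

\bibitem{EP05}
S.~Evdokimov, I.~Ponomarenko, {\it A new look at the Burnside--Schur theorem}, Bull.\ London
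Math.\ Soc.\ {\bf 37} (2005), 535--546.

\bibitem{EP10}
S.~Evdokimov, I.~Ponomarenko, {\it Schur rings over a Galois ring of odd characteristic},
J.~Combin.\ Theory Ser.~A {\bf 117} (2010), 827--841.

\bibitem{EP14}
S.~Evdokimov, I.~Ponomarenko, {\it Schur rings over a product of Galois rings}, Beitr.\ Algebra
Geom.\ {\bf 55} (2014), 105--138. Statement numbers refer to arXiv:0912.1559.

\bibitem{LM96}
K.~H.~Leung, S.~H.~Man, {\it On Schur rings over cyclic groups, II}, J.~Algebra {\bf 183}
(1996), 273--285.

\bibitem{LM98}
K.~H.~Leung, S.~H.~Man, {\it On Schur rings over cyclic groups}, Israel J.\ Math.\ {\bf 106}
(1998), 251--267.

\bibitem{MD74}
B.~R.~McDonald, {\it Finite Rings with Identity}, Marcel Dekker, New York, 1974.

\bibitem{M93}
M.~E.~Muzychuk, {\it The structure of rational Schur rings over cyclic groups}, European J.\
Combin.\ {\bf 14} (1993), 479--490.

\bibitem{M94}
M.~E.~Muzychuk, {\it On the structure of basic sets of Schur rings over cyclic groups},
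J.~Algebra {\bf 169} (1994), 655--678.

\bibitem{P74}
R.~P\"oschel, {\it Untersuchungen von S-Ringen, insbesondere im Gruppenring von $p$-Gruppen},
Math.\ Nachr.\ {\bf 60} (1974), 1--27.

\bibitem{W64}
H.~Wielandt, {\it Finite Permutation Groups}, Academic Press, New York, 1964.

\end{thebibliography}

\end{document}
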